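\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\bsig}{{\bm{\sigma}}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pure}{\mathrm{p}}
\newcommand{\Gau}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Tr}{Tr}
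\DeclareMathOperator{\Cat}{Cat}

\title{Tensorial free cumulants, one transposition at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buc--d'Alch\'e and Lionni have computed, at every order of fluctuations, the
limits of the finite size precursors of the free cumulants of a local unitary
invariant random tensor with the matrix product scaling. Their proof goes
through the asymptotics of cumulants of Weingarten functions.

We give a proof that needs no Weingarten asymptotics. The classical cumulants
are obtained from the precursors by applying a finite product of matrices
$1+J/N$, and a transposition changes the scaling exponent by exactly one. After
rescaling, each $J/N$ therefore tends to a nilpotent matrix, and both
moment-cumulant formulae can be read off the limit. The same argument gives the
converse of the theorem, as well as its two analogues for pure tensors.
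\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{mixed} tensor with $D$ inputs is an operator $A$ on
$(\mathbb{C}^N)^{\otimes D}$, and a \emph{pure} tensor is a vector $T$ of that
space. A random tensor is \emph{local unitary (LU) invariant} if its law is
preserved by $A\mapsto UAU^\dagger$, respectively $T\mapsto UT$, for every
product $U=U_1\otimes\cdots\otimes U_D$ of unitary matrices. Its moments are
expectations of trace-invariants, which are polynomials indexed by $D$-tuples
of permutations. For $D=1$, the mixed trace-invariants are the products of
traces of powers of a matrix.

For unitarily invariant matrices, Collins, Mingo, \'Sniady and Speicher
\cite{CMSS} obtained free cumulants of all orders as limits of finite size
quantities. Collins, Gurau and Lionni \cite{CGL24} extended these
\emph{precursors} to LU-invariant tensors. Nechita and Park \cite{NP25} instead
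defined tensor free cumulants directly at $N=\infty$, for connected invariants.
Buc--d'Alch\'e and Lionni \cite[Thm.~4.4]{BL26} joined the two approaches. They
showed that if the classical cumulants scale like those of a tensor product of
random matrices, then all the rescaled precursors converge. The limits obey
explicit moment-cumulant formulae, which are those of \cite{NP25} in the
connected case.

The proof in \cite{BL26} first solves for the precursors at finite $N$. The
coefficients are cumulants of Weingarten functions: alternating sums in which
the first orders in $1/N$ cancel. Their true order is found from the $1/N$
expansion of the Weingarten function and the Riemann--Hurwitz formula. The
dominant terms are then selected, and the inverse formula is treated by a
second estimate.

Here we take the limit first and invert afterwards. The matrix to be inverted
is then a product of unipotent matrices, so that its inverse is a finite sum
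and no cancellation has to be tracked. The paper proceeds as follows.
\begin{itemize}
\item In Sec.~\ref{sub:limit}, two short lemmas give the convergence and both
moment-cumulant formulae, as sums along paths on which a length function
increases. They also give the converse: the scaling of the precursors implies
that of the classical cumulants.
\item In Sec.~\ref{sub:identification}, we translate these sums into the
notation of \cite{BL26}, which completes the proof of their theorem
(Thm.~\ref{thm:main} below).
\item In Sec.~\ref{sec:pure}, which is not needed for Thm.~\ref{thm:main}, we
obtain the two theorems of \cite{BL26} on pure tensors at arbitrary order by
changing the length function.
\end{itemize}
We rely only on Moebius inversion and on the fact that the Weingarten matrix is
the inverse of the Gram matrix of permutations. The origin of each ingredient
is discussed in Sec.~\ref{sub:earlier}.

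\section{Notations and prerequisites}

\subsection{Partitions, permutations and words}

\paragraph{Partitions and permutations.}
Partitions of $[n]=\{1,\dots,n\}$ are ordered by refinement, with join $\vee$,
minimum $0_n$ and maximum $1_n$. We write $\#\pi$ for the number of blocks of a
partition and $\#\sigma$ for the number of cycles of $\sigma\in\Sym_n$, and we
set $|\sigma|=n-\#\sigma$. Multiplying $\sigma$ by a transposition $(a\,b)$
merges two cycles if $a$ and $b$ lie in different cycles, and splits a cycle
otherwise.

Tuples $\bsig=(\sigma_1,\dots,\sigma_D)\in\Sym_n^D$ are multiplied color by
color. We set $\#\bsig=\sum_c\#\sigma_c$ and $|\bsig|=\sum_c|\sigma_c|$. One
has $|\btau|+|\bsig\btau^{-1}|\ge|\bsig|$, and $\btau\preceq\bsig$ means that
equality holds. For a list of permutations or of tuples, $\Pi(\cdots)$ is the
partition into orbits of the group generated by all the permutations involved,
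and $K(\cdots)=\#\Pi(\cdots)$. A tuple is \emph{connected} if $K(\bsig)=1$.
When restricting to a subset $B$, we identify $B$ with $[\#B]$ by the
increasing bijection.

\paragraph{Combinatorial quantities.}
The genus $g(\sigma,\tau)$ is defined by Euler's relation, which we write as
\begin{equation}\label{eq:Euler}
|\tau|+|\sigma\tau^{-1}|-|\sigma|
=2\bigl(g(\sigma,\tau)+\#\sigma-K(\sigma,\tau)\bigr).
\end{equation}
For partitions such that $\tilde\pi_c\le\pi_c$ and $\tilde\pi_c\le\rho$ for
all $c$, let
\begin{equation}\label{eq:LD}
L_D\bigl[\{\pi_c\},\rho;\{\tilde\pi_c\}\bigr]
=\sum_{c=1}^D(\#\tilde\pi_c-\#\pi_c)-\#\rho
+\#(\rho\vee\pi_1\vee\dots\vee\pi_D),
\end{equation}
and write $L$ for $L_1$. This number is non-negative. Indeed, $\pi_c$ arises
from $\tilde\pi_c$ by $\#\tilde\pi_c-\#\pi_c$ mergers of two blocks, and each
merger removes at most one block from the join with $\rho$.

\paragraph{Monotone words.}
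A \emph{letter} is a tuple $t\in\Sym_n^D$ with one non-trivial component, which
is a transposition $(a\,b)$ with $a<b$. If this component has color $c$, the
\emph{key} of $t$ is $(c,b)$. Keys are ordered lexicographically. A \emph{word}
$w=(t_1,\dots,t_r)$ has $|w|=r\ge0$ letters, product $t_r\cdots t_1$, and
partition $\Pi(w)=\Pi(t_1,\dots,t_r)$. It is \emph{monotone} if the keys of
$t_1,\dots,t_r$ increase weakly.

For $\nu\in\Sym_n$, let $\gamma(\nu)$ be the number of monotone words in one
color with product $\nu$, partition $1_n$, and $n+\#\nu-2$ letters. For
$\bnu\in\Sym_n^D$ and $\rho\ge\Pi(\bnu)$, set as in \cite{BL26}
\begin{equation}\label{eq:Gamma}
\Gamma[\rho,\bnu]=(-1)^{|\bnu|}
\sum_{\substack{\pi_c\ge\Pi(\nu_c),\ \ \rho\vee\pi_1\vee\dots\vee\pi_D=1_n\\
L_D[\{\pi_c\},\rho;\{\Pi(\nu_c)\}]=0}}\ \
\prod_{c=1}^D\prod_{B\in\pi_c}\gamma(\nu_c|_B).
\end{equation}
Finally, $\mathsf M(\bnu)$ is the product of $(-1)^{k-1}\Cat_{k-1}$ over all
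cycles of all the $\nu_c$, where $k$ is the size of the cycle and
$\Cat_m=\frac1{m+1}\binom{2m}{m}$.

\subsection{Trace-invariants and finite size precursors}\label{sub:precursors}

Let $A$ be a mixed random tensor whose moments are finite. Its dependence on
$N$ is left implicit. For $\bsig\in\Sym_n^D$ and $N\ge n$, put
\[
\Tr_\bsig(A)=\sum_{j_1,\dots,j_D\colon[n]\to[N]}\ \prod_{k=1}^n
A_{j_1(\sigma_1(k)),\dots,j_D(\sigma_D(k))\,;\,j_1(k),\dots,j_D(k)},
\qquad E_\bsig=\mathbb{E}\Tr_\bsig(A),
\]
and $\Gb_\bsig=\sum_{\btau}E_\btau\prod_c\mathrm W_N(\tau_c\sigma_c^{-1})$,
where $\mathrm W_N$ is the unitary Weingarten function. For $N\ge n$, the
symmetric matrices $(\mathrm W_N(\sigma\tau^{-1}))$ and
$(N^{\#(\sigma\tau^{-1})})$ indexed by $\Sym_n$ are inverse to each other
\cite{Col03,CS06}. Hence
\begin{equation}\label{eq:Gram}
E_\bsig=\sum_{\btau\in\Sym_n^D}N^{nD-|\bsig\btau^{-1}|}\,\Gb_\btau .
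\end{equation}

Any family $f_\bsig$ is extended multiplicatively by
$f_{\pi,\bsig}=\prod_{B\in\pi}f_{\bsig|_B}$ for $\pi\ge\Pi(\bsig)$. With
$\mu_\pi=(-1)^{\#\pi-1}(\#\pi-1)!$, the \emph{classical cumulants} and the
\emph{precursors} are
\[
\Phi_\bsig=\sum_{\pi\ge\Pi(\bsig)}\mu_\pi E_{\pi,\bsig},\qquad
\cK_\bsig=\sum_{\pi\ge\Pi(\bsig)}\mu_\pi\Gb_{\pi,\bsig}.
\]
By Moebius inversion, for every $\rho\ge\Pi(\bsig)$,
\begin{equation}\label{eq:Moebius}
E_{\rho,\bsig}=\sum_{\Pi(\bsig)\le\pi\le\rho}\Phi_{\pi,\bsig},\qquad
\Gb_{\rho,\bsig}=\sum_{\Pi(\bsig)\le\pi\le\rho}\cK_{\pi,\bsig}.
\end{equation}

\section{Mixed tensors with the matrix product scaling}

\subsection{Free cumulants of arbitrary order}

The formulae involve the sets
\begin{align*}
\mathbb G(\bsig)&=\bigl\{\btau\in\Sym_n^D:\ g(\sigma_c,\tau_c)=0\text{ for all }c,\ \
L_D\bigl[\{\Pi(\sigma_c,\tau_c)\},\Pi(\bsig);\{\Pi(\sigma_c)\}\bigr]=0\bigr\},\\
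\mathbb P(\bsig,\btau)&=\bigl\{\pi\ge\Pi(\btau):\
L\bigl[\Pi(\bsig,\btau),\pi;\Pi(\btau)\bigr]=0\bigr\}.
\end{align*}
The next statement is \cite[Thm.~4.4]{BL26}, together with the converse
implication (ii)$\Rightarrow$(i).

\begin{theorem}\label{thm:main}
Let $A$ be an LU-invariant mixed random tensor with $D\ge1$ inputs. The
following are equivalent as $N\to\infty$, where $\varphi_\bsig$ and
$\kappa_\bsig$ denote finite constants, possibly zero.
\begin{itemize}
\item[(i)] For all $n$ and $\bsig\in\Sym_n^D$,\quad
$\Phi_\bsig=N^{2(1-K(\bsig))+\#\bsig}\,(\varphi_\bsig+o(1))$.
\item[(ii)] For all $n$ and $\bsig\in\Sym_n^D$,\quad
$\cK_\bsig=N^{2(1-K(\bsig))+\#\bsig-nD}\,(\kappa_\bsig+o(1))$.
\end{itemize}
When they hold,
\begin{align}
\kappa_\bsig&=\sum_{\btau\in\mathbb G(\bsig)}\ \sum_{\pi\in\mathbb P(\bsig,\btau)}
\varphi_{\pi,\btau}\ \Gamma\bigl[\pi\vee\Pi(\bsig),\bsig\btau^{-1}\bigr],
\label{eq:direct}\\
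\varphi_\bsig&=\sum_{\btau\in\mathbb G(\bsig)}\
\sum_{\substack{\pi\in\mathbb P(\bsig,\btau)\\ \pi\vee\Pi(\bsig)=1_n}}
\kappa_{\pi,\btau},\label{eq:inverse}
\end{align}
and none of these sums is empty. For connected $\bsig$, they reduce to
\begin{equation}\label{eq:connected}
\kappa_\bsig=\sum_{\btau\preceq\bsig}\varphi_{\Pi(\btau),\btau}\,
\mathsf M(\bsig\btau^{-1}),\qquad
\varphi_\bsig=\sum_{\btau\preceq\bsig}\kappa_{\Pi(\btau),\btau}.
\end{equation}
\end{theorem}

\subsection{The limit of infinite size}\label{sub:limit}

Fix $n$, and let $\PS_n$ be the finite set of pairs $x=(\pi,\btau)$ with
$\btau\in\Sym_n^D$ and $\pi\ge\Pi(\btau)$. We regard $\Phi=(\Phi_x)$ and
$\cK=(\cK_x)$ as column vectors indexed by $\PS_n$. The \emph{length} of $x$ is
\[
\ell(x)=|\btau|+2\bigl(K(\btau)-\#\pi\bigr).
\]
It is additive over the blocks of $\pi$, and
$\ell(1_n,\bsig)=nD-\#\bsig-2(1-K(\bsig))$. Thus (i) and (ii) say respectively
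that, for every $n$, the vectors
\[
\hat\Phi_x=N^{\ell(x)-nD}\,\Phi_x,\qquad \hat\cK_x=N^{\ell(x)}\,\cK_x
\]
converge. Their limits are then the multiplicative extensions $\varphi_x$ and
$\kappa_x$.

For $\bnu\in\Sym_n^D$, define
\[
\bnu\cdot(\pi,\btau)=\bigl(\pi\vee\Pi(\bnu),\,\bnu\btau\bigr)
=\bigl(\pi\vee\Pi(\bnu\btau),\,\bnu\btau\bigr)\in\PS_n .
\]
The two expressions agree because $\btau$ preserves the blocks of $\pi$.
Applying the letters of a word $w$ with product $\bnu$ one after the other,
starting with $t_1$, leads from $x$ to $w\cdot x=(\pi\vee\Pi(w),\bnu\btau)$.
Let $\sR_\bnu$ be the matrix whose $(y,x)$ entry is $1$ if $y=\bnu\cdot x$ and
$0$ otherwise. For a key $k$, let $J_k$ be the sum of the $\sR_t$ over the
letters $t$ with key $k$.

\begin{lemma}\label{lem:step}
For every letter $t$ and every $x\in\PS_n$, one has
$\ell(t\cdot x)=\ell(x)\pm1$.
\end{lemma}

\begin{proof}
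Let $x=(\pi,\btau)$, and let $(a\,b)$ be the transposition in $t$. One of
$\btau$ and $t\btau$ is obtained from the other by merging two cycles of the
same color. A merger raises $|\cdot|$ by $1$ and lowers $K$ by $0$ or $1$, so
that $|\btau|+2K(\btau)$ changes by $\pm1$. If $a$ and $b$ are in the same
block of $\pi$, then $\pi$ is unchanged and we are done. Otherwise, they are
also in different blocks of $\Pi(\btau)$. Then $|\btau|$ increases by $1$,
while $K(\btau)$ and $\#\pi$ both decrease by $1$.
\end{proof}

\begin{lemma}\label{lem:finite}
For $N\ge n$,
\begin{equation}\label{eq:finite}
N^{-nD}\,\Phi=\sum_{\bnu\in\Sym_n^D}N^{-|\bnu|}\,\sR_\bnu\,\cK
=\prod_k\Bigl(1+\frac{J_k}{N}\Bigr)\,\cK ,
\end{equation}
where the keys increase from left to right in the product.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:Gram} over the blocks of a partition $\rho\ge\Pi(\bsig)$,
and insert \eqref{eq:Moebius} on both sides:
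\[
\sum_{\Pi(\bsig)\le\rho'\le\rho}\Phi_{\rho',\bsig}
=\sum_{\substack{(\pi,\btau)\in\PS_n\\ \pi\le\rho}}
N^{nD-|\bsig\btau^{-1}|}\,\cK_{\pi,\btau}.
\]
Sort the terms on the right according to $\rho'=\pi\vee\Pi(\bsig)$. By
induction on $\rho$, the terms with a given $\rho'$ add up to
$\Phi_{\rho',\bsig}$. This is the first equality, with $\bnu=\bsig\btau^{-1}$.

The second is Jucys's factorization \cite{Juc74}. Each $\nu\in\Sym_n$ is
uniquely of the form $\nu's$, where $\nu'$ fixes $n$, and $s$ is either the
identity or a transposition $(a\,n)$. In the latter case, $s$ inserts $n$ into
a cycle of $\nu'$, so that $|\nu|=|\nu'|+1$ and $\Pi(\nu)=\Pi(\nu')\vee\Pi(s)$.
Iterating in each color, we write every $\bnu$ uniquely as a product of letters
whose keys increase strictly from left to right. There are $|\bnu|$ such
letters and they generate $\Pi(\bnu)$, so that the product of their matrices is
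$\sR_\bnu$.
\end{proof}

Applying Lemma~\ref{lem:step} to the letters of this factorization, we also get
\begin{equation}\label{eq:triangle}
\ell(\bnu\cdot x)\le\ell(x)+|\bnu| .
\end{equation}

\begin{prop}\label{prop:limit}
The vector $\hat\Phi$ converges if and only if $\hat\cK$ does. Their limits
$\varphi$ and $\kappa$ satisfy
\begin{equation}\label{eq:paths}
\varphi_y=\sum_{\substack{x,\ \bnu:\ \ \bnu\cdot x=y\\ \ell(y)=\ell(x)+|\bnu|}}\kappa_x,
\qquad\qquad
\kappa_y=\sum_{\substack{x,\ w\text{ monotone}:\ \ w\cdot x=y\\ \ell(y)=\ell(x)+|w|}}
(-1)^{|w|}\,\varphi_x .
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda$ be the diagonal matrix with entries $N^{\ell(x)}$. By
\eqref{eq:finite}, $\hat\Phi=Z_N\hat\cK$ with
$Z_N=\prod_k(1+N^{-1}\Lambda J_k\Lambda^{-1})$. The non-zero entries of
$N^{-1}\Lambda\sR_t\Lambda^{-1}$ are $N^{\ell(t\cdot x)-\ell(x)-1}$. By
Lemma~\ref{lem:step}, this matrix converges to the matrix $\sR_t^+$ that keeps
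only the entries of $\sR_t$ for which $\ell(t\cdot x)=\ell(x)+1$. Hence
$Z_N\to Z=\prod_k(1+J_k^+)$, where $J_k^+$ is the sum of the $\sR_t^+$ with key
$k$.

Each $J_k^+$ raises the length, so it is nilpotent. Thus $Z$ is invertible, and
$Z_N^{-1}\to Z^{-1}$. This proves the equivalence, with $\varphi=Z\kappa$.
Inverting each factor by a finite geometric series and reversing the order of
the factors gives
\[
Z^{-1}=\sum_{(t_1,\dots,t_r)\text{ monotone}}(-1)^r\,\sR^+_{t_r}\cdots\sR^+_{t_1}.
\]
For any word $w=(t_1,\dots,t_r)$, the $(y,x)$ entry of
$\sR^+_{t_r}\cdots\sR^+_{t_1}$ is $1$ if $w\cdot x=y$ and $\ell(y)=\ell(x)+r$,
and $0$ otherwise. This gives the second formula. Expanding $Z$ produces one
word with $|\bnu|$ letters for each $\bnu$, as in Lemma~\ref{lem:finite}, and
this gives the first.
\end{proof}

\subsection{Identification of the coefficients}\label{sub:identification}

It remains to recognize $\mathbb G$, $\mathbb P$ and $\Gamma$ in
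\eqref{eq:paths}. Given $x=(\pi,\btau)\in\PS_n$ and $\bsig\in\Sym_n^D$, write
$\bnu=\bsig\btau^{-1}$ and $\rho=\pi\vee\Pi(\bsig)$, so that
$\bnu\cdot x=(\rho,\bsig)$. The gap in \eqref{eq:triangle} is
\begin{equation}\label{eq:Delta}
\Delta(x,\bsig)=\ell(x)+|\bnu|-\ell(\rho,\bsig)
=\ell(x)+|\bnu|+2(\#\rho-1)-\ell(1_n,\bsig)\ \ge0 .
\end{equation}

\begin{lemma}\label{lem:sets}
One has $\Delta(x,\bsig)=0$ if and only if $\btau\in\mathbb G(\bsig)$ and
$\pi\in\mathbb P(\bsig,\btau)$.
\end{lemma}

\begin{proof}
The quantities $L_D$ and $L$ that define $\mathbb G$ and $\mathbb P$ are
\[
L_D=\sum_c\bigl(\#\sigma_c-K(\sigma_c,\tau_c)\bigr)-K(\bsig)+K(\bsig,\btau),
\qquad L=K(\btau)-K(\bsig,\btau)-\#\pi+\#\rho .
\]
Summing \eqref{eq:Euler} over the colors therefore gives
$\frac12\Delta=\sum_cg(\sigma_c,\tau_c)+L_D+L$. All terms on the right are
non-negative. For $L_D$ and $L$, this was seen after \eqref{eq:LD}. For $g$, it
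is the special case $D=1$, $\pi=\Pi(\tau)$ of the same identity, in which
$L_D=L=0$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
Let $\rho\ge\Pi(\bnu)$. A word $w$ with product $\bnu$ and $\rho\vee\Pi(w)=1_n$
has at least $|\bnu|+2(\#\rho-1)$ letters. The number of monotone words that
attain this bound is $(-1)^{|\bnu|}\Gamma[\rho,\bnu]$. Moreover,
$\Gamma[1_n,\bnu]=\mathsf M(\bnu)$.
\end{lemma}

\begin{proof}
Let $\pi_c\ge\Pi(\nu_c)$ be the partition generated by the letters of color
$c$. For $B\in\pi_c$, the letters of color $c$ supported in $B$ form a
one-color word $w_{c,B}$ on $B$, which leads from $(0_B,\id)$ to
$(1_B,\nu_c|_B)$. By Lemma~\ref{lem:step}, it has at least
$\ell(1_B,\nu_c|_B)=\#B+\#(\nu_c|_B)-2$ letters. Adding up,
\[
|w|\ge\sum_c(n+\#\nu_c-2\#\pi_c)
=|\bnu|+2(\#\rho-1)+2L_D\bigl[\{\pi_c\},\rho;\{\Pi(\nu_c)\}\bigr].
\]
This proves the bound. It is attained exactly when $L_D=0$ and each $w_{c,B}$
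has $\#B+\#(\nu_c|_B)-2$ letters. Letters from different pairs $(c,B)$ have
different keys, so a family of monotone words $w_{c,B}$ can be interleaved into
a monotone word in exactly one way. The count is therefore the sum in
\eqref{eq:Gamma}.

If $\rho=1_n$, then $L_D=0$ forces $\pi_c=\Pi(\nu_c)$. It remains to check that
$\gamma(\zeta)=\Cat_{k-1}$ for a cycle $\zeta$ on $[k]$. This is clear for
$k=1$. For $k\ge2$, the last letter must be $(a\,k)$, with $a=\zeta^j(k)$ and
$1\le j<k$. The other $k-2$ letters form an arbitrary monotone word with
product $(a\,k)\zeta$, a permutation with two cycles of sizes $j$ and $k-j$. By
the count just made and induction,
$\gamma(\zeta)=\sum_j\Cat_{j-1}\Cat_{k-j-1}=\Cat_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (i) and (ii) is Prop.~\ref{prop:limit}. Take
$y=(1_n,\bsig)$ in \eqref{eq:paths}. The first sum runs over the $x$ with
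$\rho=1_n$ and $\Delta(x,\bsig)=0$. By Lemma~\ref{lem:sets}, this is
\eqref{eq:inverse}.

In the second sum, the words attached to a given $x$ are the monotone words
with product $\bnu$ such that $\rho\vee\Pi(w)=\pi\vee\Pi(w)=1_n$ and, by
\eqref{eq:Delta},
\[
|w|=|\bnu|+2(\#\rho-1)-\Delta(x,\bsig).
\]
By Lemma~\ref{lem:Gamma}, there are none if $\Delta>0$, and their signed count
is $\Gamma[\rho,\bnu]$ if $\Delta=0$. This is \eqref{eq:direct}.

The outer sums contain $\btau=\bsig$. For any $\btau$, choose one block of
$\Pi(\btau)$ in each block of $\Pi(\bsig,\btau)$ and merge the chosen blocks.
The resulting $\pi$ has $\rho=1_n$ and $L=0$, so the inner sums are not empty
either.

Finally, if $\bsig$ is connected, then $\rho=1_n$ and
$\Delta=\bigl(|\btau|+|\bnu|-|\bsig|\bigr)+2\bigl(K(\btau)-\#\pi\bigr)$. This
vanishes if and only if $\btau\preceq\bsig$ and $\pi=\Pi(\btau)$. Since
$\Gamma[1_n,\bnu]=\mathsf M(\bnu)$, we obtain \eqref{eq:connected}.
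\end{proof}

\begin{ex}
For $n=2$, there is one letter $t_c$ of each color. The increasing paths of
positive length that end at $(1_2,\bm\id)$ are the $D$ paths
$(0_2,\bm\id)\to(1_2,t_c)\to(1_2,\bm\id)$ and their last steps. Writing
$\varphi_1$ for the coefficient at $n=1$, we get
\[
\varphi_{\bm\id}=\kappa_{\bm\id}+\sum_c\kappa_{t_c},\qquad
\kappa_{\bm\id}=\varphi_{\bm\id}-\sum_c\varphi_{t_c}+D\varphi_1^2 .
\]
\end{ex}

\begin{remark}
By Lemma~\ref{lem:step}, the factors of $Z_N$ are exactly
$1+J_k^++N^{-2}(J_k-J_k^+)$. Hence $Z_N$ is a polynomial in $N^{-2}$ with
invertible constant term. It follows that $\hat\Phi$ has an expansion in powers
of $N^{-2}$, to any given order, if and only if $\hat\cK$ has one.
\end{remark}

\subsection{Earlier results and the origin of the ingredients}\label{sub:earlier}

\paragraph{The matrix case.}
For $D=1$, $\PS_n$ is the set of partitioned permutations of \cite{CMSS}. The
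function $\ell$ is their length, and \eqref{eq:triangle} is a case of their
Lemma~4.7. The closest method to ours is that of Borot, Charbonnier,
Garcia-Failde, Leid and Shadrin \cite[Sec.~2]{BCGLS}, also for $D=1$. They
multiply partitioned permutations without discarding non-planar terms, invert
the resulting zeta function as a formal series, and relate it to monotone
Hurwitz numbers. The use of Jucys's factorization for the Weingarten function
goes back to \cite{Nov10,MN13,ZJ10}. A rescaled triangular system is used by
Gabriel \cite{Gab15} to show that moments converge if and only if
finite-dimensional cumulants do. The splitting of the action of transpositions
into parts of order $1$ and $N^{-2}$ is familiar from the heat kernel on the
unitary group \cite{Lev08}. The Catalan count in Lemma~\ref{lem:Gamma} is found
in \cite{GM06,MN13}.

\paragraph{The tensor case.}
The first equality in \eqref{eq:finite} is the multiplicative form of a finite
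size relation in \cite{BL26}, and Lemma~\ref{lem:sets} is equivalent to their
Lemma~4.5. The grouping of letters in Lemma~\ref{lem:Gamma} appears within the
proofs of the Weingarten asymptotics in \cite{CGL20,Lio22,BL26}. We have
reproved these last two facts because the theorem is stated in terms of
$\mathbb G$, $\mathbb P$ and $\Gamma$; neither is used for
Prop.~\ref{prop:limit}. What is added here is Lemma~\ref{lem:step} for $D$
colors, and its use to pass to the limit factor by factor in \eqref{eq:finite}.

\section{Pure tensors and the Gaussian scalings}\label{sec:pure}

\subsection{Two lengths for pure tensors}

We now view $\sigma\in\Sym_n$ as a bijection from $[n]$ to a second copy
$[\bar n]$. The invariant $\Tr_\bsig(T,\bar T)$ contracts the index of color
$c$ of the $k$-th copy of $T$ with that of the $\sigma_c(k)$-th copy of
$\bar T$. Let $\Pi_\pure(\cdots)$ be the partition of $[n]\cup[\bar n]$
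generated by the pairs $\{k,\overline{\sigma(k)}\}$, for all the permutations
$\sigma$ listed. We write $\one$ for the one-block partition, and $\bar P$ for
the restriction of a partition $P$ to $[\bar n]$. The quantities
$\Phi^\pure$ and $\cK^\pure$ are defined as in Sec.~\ref{sub:precursors}, with
partitions $P\ge\Pi_\pure(\bsig)$ in place of $\pi\ge\Pi(\bsig)$.

Let $x=(P,\btau)$ with $P\ge\Pi_\pure(\btau)$. Each $\eta\in\Sym_n$ with
$\Pi_\pure(\eta)\le P$ defines a pair $x\eta^{-1}=(\bar P,\btau\eta^{-1})$ in
$\PS_n$, on the ground set $[\bar n]$. Set
\[
\ell_\pure(x)=\min_{\eta:\ \Pi_\pure(\eta)\le P}\ell(x\eta^{-1}),\qquad
\delta(x)=\min_{\eta:\ \Pi_\pure(\btau,\eta)=P}\ell(x\eta^{-1}),
\]
and let $\sS_\pure(x)$ and $\sS_\Gau(x)$ be the respective sets of minimizers.
Both lengths are additive over the blocks of $P$, and $\delta\ge\ell_\pure$.
In the notation of \cite{BL26}, $\ell_\pure(x)=\varepsilon(P,\btau)-2\#P$ and
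$\delta(x)=\delta(P,\btau)$, while the equality $\delta(x)=\ell_\pure(x)$ means
that $\btau$ is ``decreasing from $P$''. Their sets of pure and Gaussian
forests are, for $*=\pure$ and $*=\Gau$ respectively,
\[
\cF_*(\bsig)=\bigl\{x:\ \exists\,\eta\in\sS_*(x)\cap\sS_\pure(\one,\bsig),\ \
\btau\eta^{-1}\in\mathbb G(\bsig\eta^{-1}),\ \
\bar P\in\mathbb P(\bsig\eta^{-1},\btau\eta^{-1})\bigr\}.
\]
For $*=\Gau$, the last condition is automatic, since
$\bar P=\Pi(\btau\eta^{-1})$.

\subsection{Pure free cumulants of arbitrary order}

The following contains \cite[Thms.~5.12 and~5.6]{BL26}. We abbreviate
$Q=P\vee\Pi_\pure(\bsig)$, and evaluate $\Gamma$ on $[\bar n]$, which is the
set permuted by $\bsig\btau^{-1}$.

\begin{theorem}\label{thm:pure}
Let $(T,\bar T)$ be an LU-invariant pure random tensor.
\begin{itemize}
\item[(a)] One has $\Phi^\pure_\bsig=N^{n-\ell_\pure(\one,\bsig)}(\varphi_\bsig+o(1))$
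for all $n$ and $\bsig$ if and only if
$\cK^\pure_\bsig=N^{n(1-D)-\ell_\pure(\one,\bsig)}(\kappa_\bsig+o(1))$ for all
$n$ and $\bsig$. In that case,
\begin{equation}\label{eq:pure}
\kappa_\bsig=\sum_{x\in\cF_\pure(\bsig)}\varphi_x\,
\Gamma\bigl[\bar Q,\bsig\btau^{-1}\bigr],\qquad
\varphi_\bsig=\sum_{x\in\cF_\pure(\bsig),\ Q=\one}\kappa_x .
\end{equation}
\item[(b)] If $\Phi^\pure_\bsig=N^{n-\delta(\one,\bsig)}(\varphi_\bsig+o(1))$
for all $n$ and $\bsig$, then $\cK^\pure$ scales as in (a), and the first
formula in \eqref{eq:pure} holds with $\cF_\Gau$ in place of $\cF_\pure$. So
does the second if $\Pi_\pure(\bsig)=\one$. Every $x\in\cF_\Gau(\bsig)$
satisfies $\delta(x)=\ell_\pure(x)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\bnu$ permute $[\bar n]$, and set
$\bnu\cdot(P,\btau)=(P\vee\Pi(\bnu),\bnu\btau)
=(P\vee\Pi_\pure(\bnu\btau),\bnu\btau)$.
Lemma~\ref{lem:finite} holds with the same proof. Since
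$(t\cdot x)\eta^{-1}=t\cdot(x\eta^{-1})$, Lemma~\ref{lem:step} applied with
$\eta\in\sS_\pure(x)$ gives $\ell_\pure(t\cdot x)\le\ell_\pure(x)+1$. This
upper bound is all that the proof of Prop.~\ref{prop:limit} requires of the
length. The proposition therefore holds for the vectors
$N^{\ell_\pure(x)-n}\Phi^\pure_x$ and $N^{\ell_\pure(x)+nD-n}\cK^\pure_x$, with
$\ell_\pure$ in place of $\ell$.

In analogy with \eqref{eq:Delta}, let
$\Delta_\pure=\ell_\pure(x)+|\bsig\btau^{-1}|+2(\#Q-1)-\ell_\pure(\one,\bsig)$.
Whenever $\Pi_\pure(\eta)\le P$, we have
$\bar Q=\bar P\vee\Pi(\bsig\eta^{-1})$, and so
\begin{equation}\label{eq:Deltap}
\Delta_\pure+\bigl[\ell(x\eta^{-1})-\ell_\pure(x)\bigr]
=\Delta(x\eta^{-1},\bsig\eta^{-1})
+\bigl[\ell(1_n,\bsig\eta^{-1})-\ell_\pure(\one,\bsig)\bigr].
\end{equation}
Both terms on the right are non-negative. Taking $\eta\in\sS_\pure(x)$ and
using Lemma~\ref{lem:sets}, we see that $\Delta_\pure\ge0$, with equality if
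and only if $x\in\cF_\pure(\bsig)$. The first two paragraphs of the proof of
Thm.~\ref{thm:main} now give (a).

Taking $\eta\in\sS_\Gau(x)$ in \eqref{eq:Deltap} instead shows that
\[
\cF_\Gau(\bsig)=\{x\in\cF_\pure(\bsig):\ \delta(x)=\ell_\pure(x)\}.
\]
The hypothesis of (b) implies that of (a), with $\varphi_x$ replaced by $0$
whenever $\delta(x)>\ell_\pure(x)$. This gives the scaling of $\cK^\pure$ and
the first formula. If $\Pi_\pure(\bsig)=\one$, then every $\bsig\eta^{-1}$ is
connected, so that $\delta(\one,\bsig)=\ell_\pure(\one,\bsig)$. Moreover, for
$x\in\cF_\pure(\bsig)$ and $\eta$ as in the definition of this set, the
condition $\bar P\in\mathbb P(\bsig\eta^{-1},\btau\eta^{-1})$ forces
$\bar P=\Pi(\btau\eta^{-1})$, whence $\delta(x)=\ell_\pure(x)$. Thus
$\cF_\Gau(\bsig)=\cF_\pure(\bsig)$, and the second formula follows from (a).
\end{proof}

\end{document}
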